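# Exact minimax and adaptive rates in spatially inhomogeneous linear inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear inverse problems whose degree of ill-posedness increases near a singularity point. Pensky (2013) bounded the minimax $L^2$-risk over Besov balls from below and, under additional conditions on a Galerkin system, constructed an adaptive estimator that matches the bound up to a logarithmic factor. We determine both the minimax and the adaptive rates up to constants, for all $0<p,q\le\infty$ and $s>(1/p-1/2)_+$, without the Galerkin conditions.

If the singularity is weak, adaptation is free. If it is strong, the minimax rate has no logarithmic factor, but adaptation necessarily replaces $\varepsilon$ by $\varepsilon\ln(1/\varepsilon)$. On the boundary between these cases, the minimax rate has a logarithmic factor whose power depends on $q$. The results are applied to deconvolution with a vanishing multiplier or design density.

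## 1. Introduction

### 1.1. Formulation

Let $Q$ be a known bounded linear operator on $L^2[0,1]$. We estimate $f$ from the observations
$$\langle y,g\rangle=\langle Qf,g\rangle+\sqrt\varepsilon\,\xi(g),\qquad g\in L^2[0,1],\tag{1.1}$$
where $\xi$ is Gaussian white noise. Throughout, $\|\cdot\|$ is the $L^2$ or Euclidean norm and $L=\ln(1/\varepsilon)$.

In the wavelet–vaguelette theory of Donoho (1995), the effect of $Q$ on a wavelet depends only on its scale. Pensky (2013) introduced operators for which it also depends on the distance to a point $x_0$. They have a degree of ill-posedness $\beta$ and a degree of spatial inhomogeneity $\alpha$. A typical example is a convolution followed by multiplication by a function $\mu$ with $\mu^2(x)\asymp|x-x_0|^\alpha$.

For a Besov ball $B^s_{p,q}(A)$, put $s'=s+1/2-1/p$ and
$$\theta_0=\frac{2s'}{2s'+\alpha+\beta},\quad \theta_1=\frac{2s}{2s+\beta+1},\quad \theta=\min(\theta_0,\theta_1),\quad \Delta=A^{2(1-\theta)}\varepsilon^{\theta}.$$
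Pensky's Theorem 1 bounds the minimax risk from below by $c\Delta$. Her main result, Theorem 3, bounds the risk of an adaptive estimator by $C\Delta L$ if $\alpha>1$ and by $C\Delta L^2$ if $\alpha=1$. It requires $p,q\ge1$, $s\ge\max(1/2,1/p)$ and four conditions on a Galerkin system near $x_0$.

### 1.2. Motivation

These bounds do not tell whether the logarithms are due to the problem, to adaptation or to the estimator. A similar gap occurs in regression with a vanishing design density [Antoniadis, Pensky and Sapatinas (2014)].

Sharp results are available in neighboring models. Johnstone and Paul (2014) found exact rates over Besov balls for homogeneous operators, that is, for $\alpha=0$; there adaptation is free. For regression over Hölder classes with a degenerate design, Zhou and Yang (2025) obtained the minimax rates away from the critical order of the zero. Xiang, Zhou and Yang (2026) announced the logarithmic factor at the critical order, also for estimation of a derivative. A logarithmic price for adaptation is known for pointwise estimation at a zero of the design density [Gaïffas (2007)] and for the $L^2$-risk in some severely ill-posed problems [Tsybakov (2000)].

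### 1.3. Objectives and layout of the paper

We prove that the minimax rate is $\Delta L^{\rho}$ and that the best adaptive rate is $\Delta L^{\rho^*}$, with the following exponents.

| Zone | $\rho$ | $\rho^*$ |
|---|---|---|
| regular: $\theta_0>\theta_1$ | $0$ | $0$ |
| singular: $\theta_0<\theta_1$ | $0$ | $\theta$ |
| critical: $\theta_0=\theta_1$, $p\ne2$ | $\bigl(1-2(1-\theta)/q\bigr)_+$ | $\max(\rho,\theta)$ |
| critical: $\theta_0=\theta_1$, $p=2$ (so $\alpha=1$) | $\theta$ | $\theta$ |

The singular zone is $2s(\alpha-1)>(\beta+1)(1-2/p)$. In the critical zone, adaptation is free exactly when $p=2$ or $q\ge2$.

Section 2 lists the assumptions and Section 3 gives the lower bounds. Section 4 constructs the estimators. Sections 5 and 6 give the minimax and the adaptive upper bounds. Section 6 also finds the adaptive rate under a weaker assumption on $Q$. Section 7 contains examples and Section 8 is a discussion. Proofs are in the Appendix.

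## 2. Assumptions and definitions

We identify $[0,1]$ with the circle. Let $\varphi,\psi\in C^{r_0}$ be an orthonormal scaling function and wavelet supported in $[-M,M]$, where $r_0\ge1$ is an integer that can be chosen as large as desired. Let $\varphi_{jk},\psi_{jk}$ be their periodized dilates and translates, with $k$ taken modulo $2^j$. We choose $M\ge1$ so that also
$$\psi_{jk}=\sum_{|i|\le M}g_i\,\varphi_{j+1,2k+i}.\tag{2.1}$$
Let $P_m$ be the orthogonal projection onto $V_m=\operatorname{span}_k\{\varphi_{mk}\}$. The lowest resolution level $m_1$ is a fixed, sufficiently large integer.

With $a_{mk}=\langle f,\varphi_{mk}\rangle$ and $b_{jk}=\langle f,\psi_{jk}\rangle$, the ball $B^s_{p,q}(A)$ is defined by
$$\|f\|_{B^s_{p,q}}=\|a_{m_1\cdot}\|_p+\Bigl(\sum_{j\ge m_1}2^{js'q}\|b_{j\cdot}\|_p^q\Bigr)^{1/q}\le A,$$
with the usual change if $q=\infty$. We always assume
$$\alpha>0,\quad\beta\ge0,\quad 0<p,q\le\infty,\quad (1/p-1/2)_+<s<r_0.\tag{2.2}$$
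Write $\gamma=\alpha+\beta$, $s^*=\min(s,s')>0$ and
$$d_{jk}=2^j\operatorname{dist}(2^{-j}k,x_0),\qquad\lambda_{jk}^2=2^{-j\gamma}(1+d_{jk})^\alpha .$$

The lower bounds use only the first of the following assumptions, and the upper bounds use only the second.

**(B1)** $\|Q\psi_{jk}\|^2\le C_v\lambda_{jk}^2$ for all $j\ge m_1$ and all $k$.

**(B2)** There are constants $D_0$, $C_t$ and functions $t_{mk}$, defined for $m\ge m_1$ and $d_{mk}\ge D_0$, such that $Q^*t_{mk}=\varphi_{mk}$ and, for all $m$ and all real $c_k$,
$$\Bigl\|\sum_{k:\,d_{mk}\ge D_0}c_kt_{mk}\Bigr\|^2\le C_t\sum_{k:\,d_{mk}\ge D_0}c_k^2\lambda_{mk}^{-2}.$$

These follow from assumptions (A1) and (A4) of Pensky (2013), together with her condition on the size of $\lambda_{jk}$. We do not use her Galerkin conditions, namely (A5) and the three conditions of her Lemma 2.

We divide level $j$ into *shells*
$$U_{jl}=\{k:2^l\le1+d_{jk}<2^{l+1}\},\qquad0\le l\le j-1.$$
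Then $|U_{jl}|\le n_l:=2^{l+1}$, and $|U_{jl}|\ge2^l$ if $l\le j-2$.

The constants $c,C$ do not depend on $\varepsilon$, $A$ or $f$. Risk bounds hold for all $\varepsilon$ below a threshold that may depend on all the parameters.

## 3. Lower bounds for the risk over Besov balls

**Theorem 1.** *Under (B1),*
$$\inf_{\tilde f}\sup_{f\in B^s_{p,q}(A)}\mathbb E_f\|\tilde f-f\|^2\ge c\,\Delta L^{\rho}.$$

**Theorem 2.** *Let (B1) hold, and let $\tilde f=\tilde f_\varepsilon$ satisfy $\mathbb E_0\|\tilde f\|^2=O(\varepsilon^\nu)$ for some $\nu>\theta$. Then*
$$\sup_{f\in B^s_{p,q}(A)}\mathbb E_f\|\tilde f-f\|^2\ge c\,\Delta L^{\rho^*}.$$

The exponent $\theta$ is strictly increasing in $s$. Therefore Theorem 2 applies to every estimator that is minimax up to logarithmic factors on even one smoother ball.

**Remark 1 (The case $\alpha<1$).** For $\alpha<1$ and $p<2$, outside the critical zone, Corollary 1 of Pensky (2013) states an adaptive bound with logarithmic exponent $(1-\alpha)(2-p)/(2-\alpha p)$. Theorem 2 shows that this exponent is too small in part of the singular zone. For $p=1$, $s=2$, $\alpha=0.9$ and $\beta=2$, it equals $1/11$, whereas $\rho^*=30/59$.

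## 4. Estimation strategies near and away from the singularity

Following Pensky (2013), we split $f$ into a singularity-affected and a singularity-free part. Let $D=D_0+M$. Let $P_0$ be the orthogonal projection onto the closed span of $V_{m_1}$ and the wavelets $\psi_{jk}$ with $d_{jk}<D$. The singularity-affected part is $P_0f$. The singularity-free part $f_c=f-P_0f$ has coefficient vectors
$$\mathbf b_{jl}=(b_{jk}:k\in U_{jl},\ d_{jk}\ge D).$$

For $d_{mk}\ge D_0$, set $\hat a_{mk}=\langle y,t_{mk}\rangle$. The remaining scaling coefficients are obtained by extrapolation, in the spirit of local polynomial estimation. Put $k_m=\lceil2^mx_0+D_0\rceil$. For $|k-2^mx_0|<D_0$, let $\hat a_{mk}$ be the value at $k$ of the polynomial of degree less than $r_0$ that interpolates $\hat a_{m,k_m},\dots,\hat a_{m,k_m+r_0-1}$. Define
$$\hat f_{0,m}=P_0\sum_k\hat a_{mk}\varphi_{mk}\in V_m,\qquad \hat b_{jk}=\sum_{|i|\le M}g_i\,\hat a_{j+1,2k+i}\quad(d_{jk}\ge D).$$

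**Lemma 1.** *Under (B2), there is a constant $C_0$, independent of $(s,p,q,A)$, such that the following hold with $\sigma_{jl}^2=C_0\,\varepsilon\,2^{j\gamma-l\alpha}$.*

*(i) The vector $\hat{\mathbf b}_{jl}$ is Gaussian with mean $\mathbf b_{jl}$ and covariance at most $\sigma_{jl}^2I$.*

*(ii) The estimator $\hat f_{0,m}$ is Gaussian and, for $f\in B^s_{p,q}(A)$,*
$$\mathbb E\|\hat f_{0,m}-\mathbb E\hat f_{0,m}\|^2\le\sigma_{m0}^2,\qquad\|\mathbb E\hat f_{0,m}-P_0P_mf\|\le CA2^{-ms'}.$$

The projection $P_0$ retains a bounded number of wavelets at each level, and $|b_{jk}|\le A2^{-js'}$. Hence also
$$\|\mathbb E\hat f_{0,m}-P_0f\|\le CA2^{-ms'}.\tag{4.1}$$

For the singularity-free part we use a complexity penalty of the type studied by Birgé and Massart (2001) and Johnstone and Paul (2014). We apply it to each shell separately. Let $H(d)=d\ln(en_l/d)$ and $H(0)=0$; this function increases on $[0,n_l]$. Given $x\ge0$, set
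$$\operatorname{pen}(\emptyset)=0,\qquad\operatorname{pen}(\Lambda)=16\sigma_{jl}^2\bigl(2H(|\Lambda|)+x\bigr)\quad(\Lambda\ne\emptyset).$$
Among subsets of the coordinates of $\mathbf b_{jl}$, let $\hat\Lambda$ minimize $\sum_{k\notin\Lambda}\hat b_{jk}^2+\operatorname{pen}(\Lambda)$. The estimator $\tilde{\mathbf b}_{jl}(x)$ equals $\hat{\mathbf b}_{jl}$ on $\hat\Lambda$ and zero elsewhere.

## 5. The risks of the estimators and the minimax rate

Define the ideal risk on a shell by
$$O_{jl}=\min_\Lambda\Bigl\{\sum_{k\notin\Lambda}b_{jk}^2+\sigma_{jl}^2H(|\Lambda|)\Bigr\},$$
where $k$ again ranges over the coordinates of $\mathbf b_{jl}$.

**Lemma 2.** *Under (B2), for every $x\ge0$,*
$$\mathbb E\|\tilde{\mathbf b}_{jl}(x)-\mathbf b_{jl}\|^2\le C\bigl[O_{jl}+\min(\|\mathbf b_{jl}\|^2,x\sigma_{jl}^2)+\sigma_{jl}^2e^{-x}\bigr].$$

For $f\in B^s_{p,q}(A)$, Hölder's inequality gives
$$\|\mathbf b_{jl}\|^2\le C\bar{\mathcal E}_{jl},\qquad\|f-P_jf\|^2\le CA^22^{-2js^*},\tag{5.1}$$
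where $\bar{\mathcal E}_{jl}=A^22^{-2s'(j-l)-2s^*l}$.

**Lemma 3.** *(i) If $f\in B^s_{p,q}(A)$, then $\sum_{j,l}O_{jl}\le C\Delta L^\rho$.*

*(ii) There is a number $\vartheta$, equal to $\theta$ if $\theta_0\le\theta_1$ and greater than $\theta$ otherwise, such that for every $x>0$,*
$$\sum_{j,l}\min(\bar{\mathcal E}_{jl},x\sigma_{jl}^2)\le CA^{2(1-\vartheta)}(x\varepsilon)^\vartheta.$$

When the ball is known, we estimate $P_0f$ by $\hat f_{0,m}$ with $2^{m(2s'+\gamma)}\asymp A^2/\varepsilon$. We estimate $\mathbf b_{jl}$ by $\tilde{\mathbf b}_{jl}(0)$ if $\sigma_{jl}^2\le\bar{\mathcal E}_{jl}$, and by zero otherwise. Call the resulting estimator $\bar f$.

**Theorem 3.** *Under (B2),*
$$\sup_{f\in B^s_{p,q}(A)}\mathbb E_f\|\bar f-f\|^2\le C\Delta L^\rho.$$
*Thus, under (B1) and (B2), the minimax risk is of order $\Delta L^\rho$.*

## 6. Adaptive estimation

Let $J=\lceil L^2\rceil$. Let $\hat f_c$ have coefficients $\tilde{\mathbf b}_{jl}(\gamma j)$ for $m_1\le j<J$, and zero at higher levels.

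The resolution level of the singularity-affected part is chosen by a rule of Goldenshluger and Lepski (2011) type. Put $\tau_m=2\sigma_{m0}\sqrt{\gamma m}$, and let $\hat m$ minimize
$$G(m)=\max_{m\le j\le J}\bigl(\|\hat f_{0,m}-\hat f_{0,j}\|-2\tau_j\bigr)_++2\tau_m,\qquad m_1\le m\le J.$$
The estimator $\hat f=\hat f_{0,\hat m}+\hat f_c$ does not depend on $s$, $p$, $q$ or $A$.

**Theorem 4.** *Under (B2), for every $A>0$ and all $(s,p,q)$ satisfying (2.2),*
$$\sup_{f\in B^s_{p,q}(A)}\mathbb E_f\|\hat f-f\|^2\le C\Delta L^{\rho^*}.$$

Under (B1), Theorem 2 shows that this adaptive rate cannot be improved on any ball.

Assumption (B2) concerns scaling functions. Its analogue for wavelets is the inequality in Pensky's (A2):

**(B2′)** For some $D$, there are functions $u_{jk}$, $d_{jk}\ge D$, such that $Q^*u_{jk}=\psi_{jk}$ and $\|\sum_kc_ku_{jk}\|^2\le C_u\sum_kc_k^2\lambda_{jk}^{-2}$ for all $j$ and all real $c_k$.

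By (2.1), (B2) implies (B2′). The converse fails, as Section 7.2 shows. Under (B2′), the adaptive rate has one more term, given by the modulus of continuity
$$\omega_s(\delta)=\sup\{\|f\|:f\in B^s_{p,q}(A),\ \|Qf\|\le\delta\}.$$

**Theorem 5.** *Assume (B1) and (B2′). Fix $p,q\ge1$, $A>0$ and an interval $[s_-,s_+]$ within the range (2.2). There is an estimator $\check f$ such that, for every $s\in[s_-,s_+]$,*
$$\sup_{f\in B^s_{p,q}(A)}\mathbb E_f\|\check f-f\|^2\le C\bigl[\Delta L^{\rho^*}+\omega_s^2(\sqrt{\varepsilon L})\bigr].$$
*Every estimator satisfying the condition of Theorem 2 obeys the reverse inequality, with $c$ in place of $C$.*

## 7. Examples

### 7.1. Deconvolution with a vanishing multiplier or design density

Let $Qf=\mu\cdot Kf$, where $\mu$ is measurable, $\mu^2(x)\asymp\operatorname{dist}(x,x_0)^\alpha$, and $K$ is a real periodic convolution. Suppose that the Fourier multiplier of $K$ is the restriction to $\mathbb Z$ of a function $S$ satisfying, for some real $r\ge0$,
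$$|S(u)|\asymp(1+|u|)^{-r},\qquad|S^{(i)}(u)|\le C(1+|u|)^{-r-i},\quad i=1,2.$$
This covers the identity, the two explicit families of kernels in Pensky (2013), and gamma kernels of noninteger order. Her condition (E4), that deconvolved wavelets have small supports, is not required.

**Proposition 1.** *Let $p,q\ge1$ and $s+r<r_0$. Then Theorems 1 and 2 hold for $Q$ with $\beta=2r$. The rate $\Delta L^\rho$ is attained on each ball, and a single estimator attains $\Delta L^{\rho^*}$ on all of them.*

Deconvolution with a design density $g$ and distribution function $F_g$ corresponds to $Qf=(Kf)\circ F_g^{-1}$. The unitary map $v\mapsto\sqrt g\,(v\circ F_g)$ turns this operator into $\sqrt g\,Kf$. So Proposition 1 applies whenever $g(x)\asymp\operatorname{dist}(x,x_0)^\alpha$.

### 7.2. An operator for which (B2) fails

Pensky (2013) remarks that (A4) can be derived from (A2). The following example shows that it is a separate assumption, and that it cannot simply be dropped.

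Let $x_0=1/2$, $e_j=\psi_{j,2^{j-1}}$ and $a=2^{r_0+1}$. Let $Q$ be the identity on $V_{m_1}$, let $Q\psi_{jk}=\lambda_{jk}\psi_{jk}$ for $k\ne2^{j-1}$, and let
$$Q\sum_{j\ge m_1}z_je_j=\sum_{j\ge m_1}2^{-j\gamma/2}(z_j-az_{j+1})e_j.$$
At each level, the functions $Q\psi_{jk}$ are orthogonal with norms of order $\lambda_{jk}$. Assumption (B2′) holds with $D=1$ and $u_{jk}=\psi_{jk}/\lambda_{jk}$. Also, $Q$ is triangular and injective on every $V_m$. Thus Pensky's (A1)–(A3) and (A5) hold.

However, $Q$ annihilates $\sum_ja^{-j}e_j$, and a nonzero multiple of this function lies in every ball allowed by (2.2). No estimator is uniformly consistent on any of these balls.

## 8. Discussion

The logarithms in the rates have two different sources. In the singular zone, the hardest alternatives consist of a single wavelet near $x_0$. The $L^2$-risk then behaves like a pointwise risk, and adaptation costs $L^\theta$. In the critical zone, the number of equally hard shells is of order $L$. If $p\ne2$, these shells lie at different levels and share the radius $A$ in the $\ell_q$ sense. If $p=2$, they lie at one level, and $q$ plays no role.

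We have not determined the asymptotic constants, and we have assumed that $Q$ is known. Theorem 5 adapts to $s$ only, and we do not claim an exact nonadaptive rate under (B2′) alone.

## Appendix: Proofs

Put $w_0=2s'+\gamma$, $w_1=2s+\beta+1$ and $\ell=\log_2(A^2/\varepsilon)$. For a shell $(j,l)$, write $h=j-l$ and
$$\mathcal E=A^22^{-\theta_0w_0h-\theta_1w_1l},\qquad z=w_0h+w_1l-\ell,\qquad\mathcal V=\mathcal E2^z=\varepsilon2^{\gamma h+(\beta+1)l}.$$
Then $\mathcal E\asymp A^22^{-2js'}n_l^{1-2/p}$ and $\mathcal V\asymp n_l\sigma_{jl}^2$. In the critical zone,
$$\mathcal E=\Delta2^{-\theta z},\qquad\theta(w_0-w_1)=1-2/p.\tag{A.1}$$
Let $J_0=\lceil L/s^*\rceil$. By (5.1), $\|f-P_{J_0}f\|^2\le CA^2\varepsilon=o(\Delta)$ on the ball.

### Proof of Theorem 1

Choose finitely many shells with $h\ge2$. On each of them put $b_{jk}=\pm(\varepsilon2^{j\gamma-l\alpha})^{1/2}$ with arbitrary signs, and set all other coefficients to zero. By (B1), two such functions that differ in one sign give laws with Kullback–Leibler divergence
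$$2b_{jk}^2\|Q\psi_{jk}\|^2/\varepsilon\le2^{\alpha+1}C_v.$$
Assouad's lemma [Tsybakov (2009), Theorem 2.12] states that a bounded divergence between neighbors forces an expected Hamming loss of at least a fixed fraction of the dimension. Its proof bounds each coordinate separately. It therefore gives a maximal risk of at least $c\sum b_{jk}^2\ge c\sum\mathcal V$, the last sum being over the chosen shells.

It remains to choose the shells so that these functions lie in the ball. On one shell,
$$2^{js'}\|(b_{jk})_{k\in U_{jl}}\|_p\le2^{1/p}A2^{z/2}.\tag{A.2}$$

First take one shell, with $l=0$ and the largest $h$ for which $z\le-2/p$. This gives the bound $cA^{2(1-\theta_0)}\varepsilon^{\theta_0}$. Next take $h=2$ and the largest $l$ for which $z\le-2/p$. This gives $cA^{2(1-\theta_1)}\varepsilon^{\theta_1}$. So the risk is at least $c\Delta$ in every zone.

Now let $\theta_0=\theta_1$. If $p\ne2$, then $w_0\ne w_1$ by (A.1); put $\bar q=q$ and fix an integer $R\ge|1-w_1/w_0|^{-1}$. If $p=2$, put $\bar q=2$ and $R=1$. Set
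$$N=\lfloor\ell/(2Rw_1)\rfloor\asymp L,\qquad z^*=-2/p-(2/\bar q)\log_2N.$$
For $i=1,\dots,N$, let $l_i=Ri$, and let $h_i$ be the largest integer for which $z\le z^*$. Then $z>z^*-w_0$ and $\min_ih_i\to\infty$. The levels of these shells are
$$j_i=\bigl\lfloor(\ell+z^*)/w_0+(1-w_1/w_0)Ri\bigr\rfloor.$$
They are distinct if $p\ne2$, and they coincide if $p=2$. In both cases, (A.2) bounds the Besov norm by $N^{1/\bar q}2^{1/p}A2^{z^*/2}=A$. By (A.1), the risk is at least
$$cN\Delta2^{(1-\theta)z^*}\ge c\,\Delta L^{1-2(1-\theta)/\bar q}.$$
Together with the bound $c\Delta$, this proves the theorem. ∎

### Proof of Theorem 2

We use a two-point argument of the kind introduced by Lepski (1990) and Brown and Low (1996). Let $\kappa=\min(1,(\nu-\theta)/2)$. Suppose that $f=f_\varepsilon$ satisfies
$$\|Qf\|^2\le\kappa\varepsilon L,\qquad\|f\|^2\ge c\Delta.\tag{A.3}$$
The likelihood ratio $d\mathbb P_f/d\mathbb P_0$ has second moment $\exp(\|Qf\|^2/\varepsilon)\le\varepsilon^{-\kappa}$. By the Cauchy–Schwarz and Markov inequalities,
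$$\mathbb P_f\bigl(\|\tilde f\|>\|f\|/2\bigr)^2\le4\varepsilon^{-\kappa}\,\mathbb E_0\|\tilde f\|^2/\|f\|^2\to0.$$
Hence $\mathbb E_f\|\tilde f-f\|^2\ge\|f\|^2/8$ for small $\varepsilon$.

If $\theta_0\le\theta_1$, take $f=A2^{-js'}\psi_{jk}$, where $k\in U_{j0}$ and $j$ is the least integer with $2^\alpha C_vA^22^{-jw_0}\le\kappa\varepsilon L$. Then $f$ lies in the ball, $\|f\|^2\ge c\Delta L^\theta$, and (A.3) holds. This gives the bound $c\Delta L^\theta$. Combining it with Theorem 1 covers all zones. ∎

### Proof of Lemma 1

(i) If $d_{jk}\ge D$ and $|i|\le M$, then $d_{j+1,2k+i}\ge2d_{jk}-M\ge d_{jk}+D_0$. So $\hat b_{jk}$ involves no extrapolated coefficient, and it is unbiased.

Let $(c_k)$ be indexed by the coordinates of $\mathbf b_{jl}$, and write $\sum c_k\psi_{jk}=\sum c'_k\varphi_{j+1,k}$. Then $\|c'\|=\|c\|$, and $c'_k=0$ unless $1+d_{j+1,k}\ge2^l$. By (B2),
$$\operatorname{Var}\Bigl(\sum_kc_k\hat b_{jk}\Bigr)\le C_t\,\varepsilon\,2^{(j+1)\gamma-l\alpha}\|c\|^2.$$

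(ii) We first show that
$$\|P_0\varphi_{mk}\|^2\le C/(1+d_{mk}).\tag{A.4}$$
Let $e$ run over the basis functions that span the range of $P_0$, and assign the scaling functions to level $m_1$. Each level contains a bounded number of them. Those of level $j>m$ are orthogonal to $\varphi_{mk}$. For level $j\le m$, we have $\langle e,\varphi_{mk}\rangle^2\le\|e\|_\infty^2\|\varphi_{mk}\|_1^2\le C2^{j-m}$, and the supports are disjoint unless $1+d_{mk}\le C2^{m-j}$. Summing over $j$ gives (A.4).

Apply (B2) with $c_k=\langle e,\varphi_{mk}\rangle$ and sum over $e$. Since $\alpha>0$, we obtain
$$\mathbb E\Bigl\|P_0\sum_{d_{mk}\ge D_0}(\hat a_{mk}-a_{mk})\varphi_{mk}\Bigr\|^2\le C\varepsilon2^{m\gamma}\sum_k(1+d_{mk})^{-1-\alpha}\le C\varepsilon2^{m\gamma}.$$
There are at most $2D_0+1$ extrapolated coefficients. Each is a combination, with bounded weights, of $r_0$ variables of variance at most $C_t\varepsilon2^{m\gamma}$. This proves the variance bound.

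For the bias, note that $s'<r_0+1/2$. Therefore
$$\|(P_mf)^{(r_0)}\|_\infty\le CA\Bigl(1+\sum_{m_1\le j<m}2^{j(r_0+1/2-s')}\Bigr)\le CA2^{m(r_0+1/2-s')}.$$
Since $a_{mk}=2^{-m/2}\int(P_mf)(2^{-m}(u+k))\varphi(u)\,du$, the differences of order $r_0$ of $k\mapsto a_{mk}$ are bounded by $CA2^{-ms'}$.

Subtract from this sequence its interpolating polynomial. The result has the same differences of order $r_0$ and vanishes at $k_m,\dots,k_m+r_0-1$. By backward recursion, it is bounded by $CA2^{-ms'}$ at the $\lceil2D_0+1\rceil$ preceding indices. These include all the extrapolated indices, and the bias bound follows. ∎

### Proof of Lemma 2

The argument is the standard one for penalized least squares. Drop the indices $j,l$ and write $\hat{\mathbf b}=\mathbf b+\sigma Z$, where $Z$ is centered Gaussian with covariance at most $I$. A subscript $\Lambda$ denotes restriction to $\Lambda$.

For any fixed $\Lambda$, we have $\|\hat{\mathbf b}-\tilde{\mathbf b}\|^2+\operatorname{pen}(\hat\Lambda)\le\|\hat{\mathbf b}-\mathbf b_\Lambda\|^2+\operatorname{pen}(\Lambda)$. Expanding the squares gives
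$$\|\tilde{\mathbf b}-\mathbf b\|^2\le\|\mathbf b-\mathbf b_\Lambda\|^2+2\sigma\langle Z,\tilde{\mathbf b}-\mathbf b_\Lambda\rangle+\operatorname{pen}(\Lambda)-\operatorname{pen}(\hat\Lambda).$$
The cross term is at most $\frac14\|\tilde{\mathbf b}-\mathbf b_\Lambda\|^2+4\sigma^2\|Z_{\Lambda\cup\hat\Lambda}\|^2$. Hence
$$\tfrac12\|\tilde{\mathbf b}-\mathbf b\|^2\le\tfrac32\|\mathbf b-\mathbf b_\Lambda\|^2+\operatorname{pen}(\Lambda)+4\sigma^2\|Z_\Lambda\|^2+\sum_{\Lambda'\ne\emptyset}\bigl(4\sigma^2\|Z_{\Lambda'}\|^2-\operatorname{pen}(\Lambda')\bigr)_+.$$
There are at most $e^{H(d)}$ sets $\Lambda'$ of size $d$, and each satisfies $\mathbb E\exp(\|Z_{\Lambda'}\|^2/4)\le2^{d/2}$. Using $u_+\le e^u$ and $H(d)\ge d$, the last sum has expectation at most
$$16\sigma^2e^{-x}\sum_{d\ge1}(\sqrt2/e)^d\le C\sigma^2e^{-x}.$$
Also $\mathbb E\|Z_\Lambda\|^2\le H(|\Lambda|)$. Taking for $\Lambda$ either the empty set or the minimizer in $O_{jl}$, we bound the risk by
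$$C\bigl[\min(\|\mathbf b\|^2,\,O_{jl}+x\sigma^2)+\sigma^2e^{-x}\bigr].$$
This implies the lemma. ∎

### Proof of Lemma 3

*Step 1: one shell.* Put $c_j=2^{js'}\|b_{j\cdot}\|_p/A$, so that $\|(c_j)\|_q\le1$. Levels with $c_j=0$ contribute nothing. We claim that
$$O_{jl}\le C(c_j^2\mathcal E)^{1-t}\mathcal V^{\,t}\qquad\text{for }(1-p/2)_+<t<1.\tag{A.5}$$
Write $n=n_l$, $\sigma=\sigma_{jl}$, $v=\min(p,2)$ and $u=c_jA2^{-js'}n^{-1/p}/\sigma$. The right side of (A.5) is of order $n\sigma^2u^{2(1-t)}$, and $\|\mathbf b_{jl}\|_v^v\le n(u\sigma)^v$.

If $u\ge1$, keeping all coordinates gives $O_{jl}\le n\sigma^2$. If $u<1$, take $\Lambda=\{k:|b_{jk}|>\sigma\}$. Then $|\Lambda|\le nu^v$ and $\sum_{k\notin\Lambda}b_{jk}^2\le n\sigma^2u^v$, so
$$O_{jl}\le n\sigma^2u^v\bigl(2+v\ln(1/u)\bigr).$$
Since $2(1-t)<v$, (A.5) follows.

*Step 2: we may assume that $\theta>(1-p/2)_+$.* Direct calculation gives
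$$1-\alpha\theta-2(1-\theta)/p=w_0(\theta_0-\theta)-w_1(\theta_1-\theta).$$
If $\theta_0\ge\theta_1$, the right side is nonnegative. Then $2(1-\theta)/p\le1-\alpha\theta<1$, as required.

Suppose that $\theta_0<\theta_1$ and $p\le2(1-\theta_0)$. Increase $p$ to a value slightly above $2(1-\theta_0)$, keeping $s'$ fixed. This enlarges the ball and does not change $\theta_0$. The new parameters are still in the singular zone, because
$$w_1(\theta_0-\theta_1)=1-\alpha\theta_0-2(1-\theta_0)/p$$
is then close to $-\alpha\theta_0<0$. So $\Delta$ is unchanged.

*Step 3: the noncritical zones.* Fix a small $\eta>0$. Use (A.5) with $t=\theta-\eta$ when $z\ge0$, and with $t=\theta+\eta$ when $z<0$. Since $c_j\le1$,
$$O_{jl}\le C\mathcal E2^{tz}=C\Delta\,2^{-(\theta_0-\theta)w_0h-(\theta_1-\theta)w_1l-\eta|z|}.\tag{A.6}$$
The sum of $2^{-\eta|z|}$ over either of $h,l$ is bounded uniformly in the other. One of the numbers $\theta_0-\theta$ and $\theta_1-\theta$ is positive, which makes the remaining sum geometric. Hence $\sum O_{jl}\le C\Delta$.

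*Step 4: the critical zone with $p\ne2$.* Use (A.5) and (A.1), choosing $t=\theta\mp\eta$ according to the sign of $z-2\log_2c_j$. This gives
$$O_{jl}\le C\Delta\,c_j^{2(1-\theta)}2^{-\eta|z-2\log_2c_j|}.$$
For fixed $j$, the values $z=w_0j+(w_1-w_0)l-\ell$ form an arithmetic progression with nonzero step. So $\sum_lO_{jl}\le C\Delta c_j^{2(1-\theta)}$. By Hölder's inequality,
$$\sum_{j<J_0}c_j^{2(1-\theta)}\le J_0^{(1-2(1-\theta)/q)_+}.$$
Since $O_{jl}\le\|\mathbf b_{jl}\|^2$, the levels $j\ge J_0$ contribute at most $CA^2\varepsilon$.

*Step 5: the critical zone with $p=2$.* Here $\alpha=1$ and $s=s'$, so
$$\sum_lO_{jl}\le\min\bigl(A^22^{-2js},\,C\varepsilon j2^{j\gamma}\bigr).$$
Splitting the sum over $j$ where $2^{jw_0}\asymp A^2/(\varepsilon L)$ gives $C\Delta L^\theta$. This proves (i).

*Step 6: part (ii).* Put $w_2=2s^*+\beta$ and $\theta_2=2s^*/w_2$. If $p\le2$, then $\theta_2>\theta_0$ because $\alpha>0$. If $p\ge2$, then $\theta_2>\theta_1$. So $\theta_2>\theta$ in all cases. Take $\vartheta=\theta_0$ if $\theta_0\le\theta_1$, and any $\vartheta\in(\theta,\min(\theta_0,\theta_2))$ otherwise.

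With $\bar z=w_0h+w_2l-\log_2(A^2/(x\varepsilon))$, we have $x\sigma_{jl}^2=C_0\bar{\mathcal E}_{jl}2^{\bar z}$. As in (A.6),
$$\min(\bar{\mathcal E}_{jl},x\sigma_{jl}^2)\le CA^{2(1-\vartheta)}(x\varepsilon)^\vartheta\,2^{-(\theta_0-\vartheta)w_0h-(\theta_2-\vartheta)w_2l-\eta|\bar z|}.$$
Summing over $h$ and then over $l$ proves (ii). ∎

### Proof of Theorem 3

By Lemma 1 and (4.1), the singularity-affected part has risk at most
$$C(\varepsilon2^{m\gamma}+A^22^{-2ms'})\le CA^{2(1-\theta_0)}\varepsilon^{\theta_0}\le C\Delta.$$
By Lemma 2 and (5.1), each shell contributes at most $C[O_{jl}+\min(\bar{\mathcal E}_{jl},\sigma_{jl}^2)]$. Apply Lemma 3 with $x=1$. ∎

### Proof of Theorem 4

Apply Lemma 2 with $x=\gamma j$ and sum over the shells.

- The terms $O_{jl}$ sum to at most $C\Delta L^\rho$ by Lemma 3(i).
- The terms $\sigma_{jl}^2e^{-\gamma j}$ sum to at most $C\varepsilon\sum_j(2/e)^{\gamma j}\le C\varepsilon$.
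- The middle terms with $j<J_0$ sum to at most $CA^{2(1-\vartheta)}(\varepsilon L)^\vartheta$, by Lemma 3(ii) with $x=\gamma J_0$.
- The middle terms with $j\ge J_0$, together with the omitted levels $j\ge J$, contribute at most $CA^2\varepsilon$.

Therefore
$$\mathbb E\|\hat f_c-f_c\|^2\le C\Delta L^{\rho^*}.\tag{A.7}$$

Next, put $Z_m=\hat f_{0,m}-\mathbb E\hat f_{0,m}$ and $\zeta=\max_{m_1\le m\le J}(\|Z_m\|-\tau_m)_+$. The variable $\|Z_m\|^2/\sigma_{m0}^2$ is a combination of $\chi_1^2$ variables with nonnegative weights of sum at most one. By Jensen's inequality, $\mathbb E\exp(\|Z_m\|^2/(4\sigma_{m0}^2))\le\sqrt2$. Hence
$$\mathbb E\zeta^2\le\sum_m\mathbb E(\|Z_m\|^2-\tau_m^2)_+\le4\sqrt2\sum_m\sigma_{m0}^2e^{-\gamma m}\le C\varepsilon.$$

Let $B_m=CA2^{-ms'}$ be the bound in (4.1). Then $\|\hat f_{0,m}-P_0f\|\le B_m+\tau_m+\zeta$. Since $B_m$ decreases and $\tau_m$ increases, $G(m)\le2(B_m+\tau_m+\zeta)$. The definition of $G$ also gives
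$$\|\hat f_{0,\hat m}-\hat f_{0,m}\|\le G(m)+G(\hat m)\le2G(m).$$
Thus $\|\hat f_{0,\hat m}-P_0f\|\le5(B_m+\tau_m+\zeta)$ for every $m\in[m_1,J]$. Taking $2^{mw_0}\asymp A^2/(\varepsilon L)$, we get
$$\mathbb E\|\hat f_{0,\hat m}-P_0f\|^2\le CA^{2(1-\theta_0)}(\varepsilon L)^{\theta_0}.$$
The right side equals $C\Delta L^\theta$ if $\theta_0\le\theta_1$, and it is $o(\Delta)$ otherwise. Adding (A.7) completes the proof. ∎

### Proof of Theorem 5

Write $\delta=\sqrt{\varepsilon L}$, $\omega_t=\omega_t(\delta)$ and $B^t=B^t_{p,q}(A)$.

*Lower bound.* If $\omega_s^2\le\Delta$, Theorem 2 suffices. Otherwise, choose $g\in B^s$ with $\|Qg\|\le\delta$ and $\|g\|\ge\omega_s/2$. Then $f=\sqrt\kappa\,g$ lies in $B^s$ and satisfies (A.3), so the risk is at least $c\,\omega_s^2$. Combine this with Theorem 2.

*Upper bound.* Define $P_0$ using the constant $D$ in (B2′), and put $\hat b_{jk}=\langle y,u_{jk}\rangle$. Then Lemma 1(i) holds, and so does (A.7). To estimate $P_0f$, we combine optimal recovery of linear functionals [Donoho (1994)] with a polyhedral estimator [cf. Juditsky and Nemirovski (2020)].

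Let $J_1$ be the value of $J_0$ at $s=s_-$. The range of $\Pi=P_0P_{J_1}$ has dimension at most $CL$. So its unit sphere has a $1/2$-net $\mathcal N$ with at most $e^{CL}$ points. Let $\mathcal T$ be the grid of step $1/L$ in $[s_-,s_+]$ that starts at $s_-$.

For $e\in\mathcal N$ and $t\in\mathcal T$, homogeneity gives
$$|\langle e,g\rangle|\le\omega_t\bigl(\|g\|_{B^t_{p,q}}/A+\|Qg\|/\delta\bigr).$$
Apply the Hahn–Banach theorem on the graph of $Q$. It yields $u_{e,t}\in L^2$ such that
$$\|u_{e,t}\|\le\omega_t/\delta,\qquad|\langle e,g\rangle-\langle u_{e,t},Qg\rangle|\le\omega_t\quad(g\in B^t).$$

Call $g$ feasible if $|\langle y-Qg,u_{e,t}\rangle|\le C_1\omega_t$ for all $e$ and $t$. The true $f$ violates any one constraint with probability at most $2e^{-C_1^2L/2}$. For $C_1$ large, it is therefore feasible with probability at least $1-\varepsilon$. Take the largest $t\in\mathcal T$ for which $B^t$ contains a feasible function, and let $\hat g$ be the feasible element of $B^t$ with least $L^2$-norm. If there is no such $t$, put $\hat g=0$. Set $\check f=\Pi\hat g+\hat f_c$.

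Let $f\in B^s$, and now let $t$ be the largest grid point not exceeding $s$. If $f$ is feasible, then $f,\hat g\in B^t$, because the balls are nested. Hence $|\langle e,\hat g-f\rangle|\le2(C_1+1)\omega_t$ for all $e\in\mathcal N$, and $\|\Pi(\hat g-f)\|\le4(C_1+1)\omega_t$. In all cases, $\|\hat g-f\|\le CA$. So
$$\mathbb E\|\Pi\hat g-P_0f\|^2\le C(\omega_t^2+A^2\varepsilon).$$

Finally, suppose that $g\in B^t$ and $\|Qg\|\le\delta$. For small $\varepsilon$, we have $\|g-P_{J_1}g\|\le\delta$, so $\|QP_{J_1}g\|\le C\delta$. Also $\|P_{J_1}g\|_{B^s_{p,q}}\le2^{J_1/L}A\le CA$. Thus $\omega_t\le C\omega_s+\delta$. Since $\delta^2=o(\Delta)$, the proof is complete. ∎

### Proof of Proposition 1

We expand $Kf$ in wavelets, as in Abramovich and Silverman (1998). Two facts about periodic Besov spaces with $p,q\ge1$ are used.

- A bounded sequence whose differences of order $i=1,2$ are $O(|u|^{-i})$ is a bounded Fourier multiplier on each of them [Arendt and Bu (2004)].
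- The multiplier $(1+u^2)^{r/2}$ maps $B^{s+r}_{p,q}$ isomorphically onto $B^s_{p,q}$ [Schmeisser and Triebel (1987), Chapter 3].

The first fact applies to $S(u)(1+u^2)^{r/2}$ and to its reciprocal. So $K$ is an isomorphism from $B^s_{p,q}$ onto $B^{s+r}_{p,q}$, and from $L^2$ onto $B^r_{2,2}$.

Let $T$ be the identity on $V_{m_1}$, with $T\psi_{jk}=2^{jr}\psi_{jk}$ for $j\ge m_1$. Then $TK$ is an automorphism of both $L^2$ and $B^s_{p,q}$. Up to constant factors in the loss and the radius, it therefore suffices to estimate $f^\sharp=TKf$. This function is observed through $Q_0T^{-1}$, where $Q_0$ is multiplication by $\mu$.

On the support of $\psi_{jk}$, we have $\mu^2\le C2^{-j\alpha}(1+d_{jk})^\alpha$. So $Q_0T^{-1}$ satisfies (B1) with $\beta=2r$, which gives the lower bounds.

If $d_{mk}\ge2M$, then $\mu^2\ge c2^{-m\alpha}(1+d_{mk})^\alpha$ on the support of $\varphi_{mk}$. These supports have bounded overlap. Hence $Q_0$ satisfies (B2) with $\beta=0$ and $t_{mk}=\varphi_{mk}/\mu$.

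Apply Lemma 1 to $Q_0$ and the function $T^{-1}f^\sharp$, which has smoothness $s+r$. The operator $T$ commutes with $P_0$ and $P_m$, and its norm on $V_m$ is at most $2^{mr}$. So the estimators $2^{jr}\hat b_{jk}$ and $T\hat f_{0,m}$ satisfy the conclusions of Lemma 1 for $f^\sharp$, with $\beta=2r$. The proofs of Theorems 3 and 4 use the operator only through those conclusions. ∎
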